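\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\An}{\mathcal{A}}

\begin{document}
\title[Suspensions of horned cubes]{Suspensions of horned cubes: laminating every plus construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57N70, 57N45; Secondary 54B15, 57M30}
\keywords{crumpled lamination, plus construction, perfect group, spherical alteration, horned sphere, acyclic map}

\begin{abstract}
A lamination of a cobordism is a partition into closed, possibly wild, manifolds of codimension one. Daverman asked whether every one-sided $h$-cobordism admits a lamination. Daverman and Tinsley found laminations under additional hypotheses on the perfect group that the cobordism kills. We remove those hypotheses and characterize the laminated cobordisms of dimension at least six: they are the homology cobordisms over their own fundamental groups. The proof combines the spherical alterations of Guilbault and Tinsley with the self-similarity of Alexander's horned sphere. We also answer two questions of Daverman on laminations in dimensions four and five, and exhibit a plus construction that no acyclic map realizes.
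\end{abstract}
\maketitle

\section{Introduction}

In this paper we show how to carry out an arbitrary plus construction at the frontier of an open collar. We use this to decide which high-dimensional cobordisms can be partitioned into closed hypersurfaces. A \emph{lamination} of a compact $n$-dimensional cobordism $(W,A,B)$ is a map $p:W\to[0,1]$, with $p^{-1}(0)=B$ and $p^{-1}(1)=A$, whose point inverses are closed connected $(n-1)$-manifolds. These are the \emph{leaves}. They may be wildly embedded, and for that reason one also speaks of \emph{crumpled} laminations.

The subject was initiated by Daverman \cite{Da1}. The fundamental group of the leaves can jump at a wild leaf, and the basic test case is a \emph{one-sided $h$-cobordism}, in which $A\hookrightarrow W$ is a homotopy equivalence. The kernel $K$ of $\pi_1(B)\to\pi_1(W)$ is then perfect, and $A$ is a Quillen plus construction on $B$. For $n\geq6$, Daverman and Tinsley \cite{DT1} obtained laminations when $K$ is the normal closure of a finitely generated perfect group, using mapping cylinders of acyclic maps. In \cite{DT3} they gave a further sufficient condition, which applies to many groups having no nontrivial finitely generated perfect subgroup. Whether \emph{every} one-sided $h$-cobordism can be laminated is asked in Daverman's problem list \cite{Da2}, and appears to have remained open. Our main result answers that question for $n\geq6$, and identifies all laminated cobordisms in those dimensions.

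\begin{theorem}[Lamination Theorem]\label{main}
Let $(W,A,B)$ be a compact topological cobordism of dimension $n\geq6$ and let $\pi=\pi_1(W)$. Then $(W,A,B)$ admits a lamination if and only if
\begin{equation}\label{hom}
H_*(W,A;\mathbb{Z}\pi)=0=H_*(W,B;\mathbb{Z}\pi).
\end{equation}
In that case there is a lamination with at most two wild leaves. Every one-sided $h$-cobordism of dimension $n\geq 6$ has a lamination with at most one wild leaf: it contains a closed $(n-1)$-manifold $X$ with $W-X\approx\partial W\times[0,1)$.
\end{theorem}

\begin{remark}
(a) The new assertion is the existence of laminations. Homological restrictions of the type (\ref{hom}) go back to \cite{Da1} and \cite{DT2}; we include a proof of necessity for completeness.

\noindent(b) The proof uses no shrinking theorem. In particular, it does not depend on the cell-like approximation theorem of Edwards.
\end{remark}

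The geometric content is Theorem \ref{CPC}, which has two ingredients. The first is the spherical alteration trick of Guilbault and Tinsley \cite{GT}. A $2$-disk that kills an element of a perfect group can be summed with a $2$-sphere in such a way that the complementary $3$-cells also map into the ambient manifold. This allows us to deform a $2$-complex carrying $K$ into a thickened graph. The second is a wild subset of that thickened graph, made from horned cubes by gluing each branch to a whole cube. The elements of $K$ die in this subset, although its interior is an increasing union of regular neighborhoods of the $2$-complex. The relationship between perfect groups, gropes and horned spheres is classical; see \cite{Ca}. Suspending a shift to produce a wild spine is an idea of Giffen (see \cite{Mat}), and it reappears in the mapping swirls of Ancel and Guilbault \cite{AG}. New wild embeddings in codimension one were also a tool in \cite{DT3}.

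We do not settle the general question for $n=4$ or $5$, but we answer two more specific questions from \cite{Da2} in those dimensions. There is a laminated $5$-dimensional cobordism whose boundary components have fundamental groups $A_5$ and $1$ (Theorem \ref{five}). There is also a laminated $4$-dimensional cobordism with leaves of different homotopy types (Theorem \ref{four}). Finally, Theorem \ref{noacyclic} shows that mapping cylinders of acyclic maps cannot supply all of the laminations in Theorem \ref{main}.

\section{Preliminaries}

This section fixes notation and collects what we need about three topics:
\begin{itemize}
\item open collars and their frontiers,
\item $2$-complexes associated to perfect groups, and
\item horned cubes.
\end{itemize}
\noindent Manifolds are topological unless they are said to be PL. In a cobordism $(W,A,B)$, all three manifolds are compact, connected and nonempty. We write $\Int$ and $\Fr$ for point-set interior and frontier, $\inte$ and $\partial$ for manifold interior and boundary, and $\searrow$ for a PL collapse. See \cite{Hu} and \cite{RS} for general position and regular neighborhoods.

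\subsection{Open collars and crumpled collars}

Let $B$ be a closed component of the boundary of an $n$-manifold $R$. An \emph{open collar} on $B$ is an open set $U\subseteq R$ with $(U,B)\approx(B\times[0,1),B\times0)$. We use the following standard results.

\begin{enumerate}
\item[(C1)] A closed, locally collared subset of a metric space is collared \cite{Br2}. Closed collars on $B$ with bicollared frontier are unique up to ambient isotopy fixing $B$ \cite[Essay I]{KS}.
\item[(C2)] If $(W,A,B)$ is an $h$-cobordism of dimension at least $5$, then $W-A\approx B\times[0,1)$ \cite{Co}.
\item[(C3)] Let $O$ be a PL manifold and $J\subseteq\partial O$ a compact polyhedron. Let $P$ be a compact PL manifold neighborhood of $J$ in $O$ such that $P\searrow J$ and $P_0=P\cap\partial O$ is a regular neighborhood of $J$ in $\partial O$. Then $(P,P_0)\approx(P_0\times[0,1],P_0\times0)$. This is a case of the uniqueness of regular neighborhoods \cite[Ch.~II]{Hu}.
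\end{enumerate}

The next lemma is proved by the method of \cite{Br1}.

\begin{lemma}\label{union}
The union of an increasing sequence $U_1\subseteq U_2\subseteq\cdots$ of open collars on $B$ is an open collar on $B$.
\end{lemma}

\begin{proof}
Suppose $g_k:B\times[0,\infty)\to U_k$ is a homeomorphism that is the identity on $B$. By uniqueness of collars in $U_{k+1}$, there is a homeomorphism $g_{k+1}:B\times[0,\infty)\to U_{k+1}$ agreeing with $g_k$ on $B\times[0,k]$. After reparametrizing $[k,\infty)$, we may assume that $g_{k+1}(B\times[0,k+1])$ contains any prescribed compact subset of $U_{k+1}$. Choose these compact sets to exhaust $\bigcup U_k$. The $g_k$ then converge to the required homeomorphism.
\end{proof}

A \emph{crumpled collar} on $B$ is a compact set $Z\subseteq R$ which is the closure of an open collar $U$, and for which $X=Z-U$ is a closed $(n-1)$-manifold in $\inte R$ that is collared in $R-U$. We call $X$ the \emph{frontier} of $Z$. Thus $R-U$ is a manifold with $X$ in its boundary, but $X$ may be wild from the side of $U$.

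\begin{lemma}\label{retract}
The frontier $X$ of a crumpled collar $Z$ is a strong deformation retract of $Z$. Consequently $X$ is connected, $R-U$ is a deformation retract of $R$, and $H_*(Z,B;\mathbb{Z}\pi_1(Z))=0$.
\end{lemma}

\begin{proof}
Adding a closed collar on $X$ to $Z$ gives a compact manifold $Z^+$ that deformation retracts to $Z$. So $Z$ and $X$ are ANRs, and some neighborhood of $X$ in $Z$ deforms in $Z$ into $X$, keeping $X$ fixed. That neighborhood contains $X\cup(B\times[t,1))$ for some $t<1$, and $Z$ strongly deformation retracts to this set along collar lines. This proves the first assertion. It follows that $Z^+$ is a one-sided $h$-cobordism, and Poincar\'e duality gives the last assertion.
\end{proof}

\subsection{Commutator complexes}

Let $\Gamma$ be a finite directed graph, possibly with loops and multiple edges, and not necessarily connected. Write $o(e)$ and $t(e)$ for the initial and terminal vertices of an edge $e$. Suppose that each vertex $i$ has $2g_i\geq2$ outgoing edges. Let $\Lambda_i$ be a compact oriented surface of genus $g_i$ with one boundary curve $\gamma_i$. Choose a standard system of $g_i$ meridian-longitude pairs in $\inte\Lambda_i$, and label these oriented curves $y_e$, where $o(e)=i$.

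The associated \emph{commutator complex} $Y$ is obtained from $\bigsqcup\Lambda_i$ by attaching, for each edge $e$, an annulus $\An_e$ that joins the oriented curve $y_e$ to the oriented curve $\gamma_{t(e)}$. There is a map $q:Y\to\Gamma$ that sends $\Lambda_i$ to $i$ and projects $\An_e$ onto $e$.

\begin{lemma}\label{complex}
Let $B$ be a path connected space, and let $K\trianglelefteq\pi_1(B)$ be perfect and the normal closure of a finite set. Then there are a commutator complex $Y$ and a map $f:Y\to B$ such that the loops $f(y_e)$ normally generate $K$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_r$ normally generate $K$, and let $\mathcal X$ be the set of their conjugates in $\pi_1(B)$. The commutators $[m,l]$ with $m,l\in\mathcal X$ generate a normal subgroup of $K$ with abelian quotient, so they generate $K$. Since $[m,l]^{-1}=[l,m]$, each $x_i$ is a nonempty product of such commutators. This product defines a map of a surface $\Lambda_i$ into $B$ under which $\gamma_i$ represents $x_i$ and each meridian or longitude is freely homotopic to some $x_j$. Assign to that curve an edge from $i$ to $j$, and map the corresponding annulus by the free homotopy. The loops $f(y_e)$ lie in $K$, and their normal closure contains every $x_i$.
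\end{proof}

\subsection{Horned cubes}\label{horned}

Fix a commutator complex. Let $Q=[-1,1]^3$, let $\alpha=\partial([-1,1]^2)\times[-1,1]$ be its lateral annulus, and let $\gamma$ be the oriented middle circle of $\alpha$.

Put $\HH_i=\Lambda_i\times[-1,1]$ and identify $\Lambda_i$ with $\Lambda_i\times0$. For $o(e)=i$, let $y_e'$ be $y_e\times\{-1\}$ if $y_e$ is a meridian and $y_e\times\{1\}$ if it is a longitude. These curves are disjoint. Attach $3$-dimensional $2$-handles $h_e=D^2\times[-3,3]$ to $\HH_i$ along them. They cancel the $1$-handles of $\HH_i$, so the result is a $3$-ball. Identify this ball with $Q$ so that $\gamma_i\times[-1,1]=\alpha$ and $\gamma_i=\gamma$.

Let $\varphi_e:Q\to\inte Q$ be a PL embedding onto the middle third $D^2\times[-1,1]$ of $h_e$, with
\[
\varphi_e(Q)\cap\HH_i=\varphi_e(\alpha),\qquad \varphi_e(\gamma)=y'_e\ \text{ as oriented curves}.
\]
By the PL disk theorem, we may adjust the identification with $Q$, rel boundary, so that each $\varphi_e$ is a similarity of ratio at most $1/2$. The two outer thirds of each $h_e$ will be called \emph{horns}.

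For a directed path $\omega=e_1\cdots e_k$ in $\Gamma$ of length $|\omega|=k\geq0$, ending at $j$, put
\[
\varphi_\omega=\varphi_{e_1}\circ\cdots\circ\varphi_{e_k},\qquad
\HH_\omega=\varphi_\omega(\HH_j),\qquad \alpha_\omega=\varphi_\omega(\alpha).
\]
With $\omega$ ranging over the paths that start at $i$, define
\[
C_i^k=\bigcup_{|\omega|<k}\HH_\omega\quad(k\geq1),\qquad
E_i=\bigcap_k\bigcup_{|\omega|=k}\varphi_\omega(Q),\qquad
C_i=E_i\cup\bigcup_kC_i^k,
\]
and let $C_i^0=\alpha$. We call $C_i$ a \emph{horned cube}. It is a thickened infinite grope compactified by the Cantor set $E_i\subseteq\inte Q$, which misses every $C_i^k$. The handlebodies $\HH_\omega\subseteq C_i$ with $|\omega|=k$ are pairwise disjoint, and $\HH_\omega\cap C_i^k=\alpha_\omega$. The property we shall exploit is self-similarity:
\begin{equation}\label{similar}
\varphi_e(Q)\cap C_{o(e)}=\varphi_e(C_{t(e)}),\qquad
\varphi_e(Q)\cap C^{k+1}_{o(e)}=\varphi_e(C^k_{t(e)})\quad(k\geq0).
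\end{equation}

\begin{lemma}\label{cube}
Each horned cube $C$ is a compact AR. If $D\subseteq\mathbb{R}^m$ is a standard $m$-cube, $m\geq1$, then the frontier of $C\times D$ in $\mathbb{R}^{3+m}$ is a closed $(m+2)$-manifold, and it is collared in $\mathbb{R}^{3+m}-\Int(C\times D)$.
\end{lemma}

\begin{proof}
The closure of $S^3-C$ is built from the ball $S^3-\inte Q$ by adding successive generations of horns and then the limiting Cantor set. Each generation consists of finitely many disjoint $3$-cells, each attached along one disk, and their diameters decrease geometrically. This is Alexander's construction, with several pairs of horns allowed at each branching. The usual homeomorphisms that push out the horns converge to a homeomorphism from a $3$-cell onto $\overline{S^3-C}$; see \cite[Example 2B.2]{Ha}. Hence $\partial C=\Fr C$ is a $2$-sphere with an exterior collar. Choose $C^+=C\cup(\partial C\times[0,1])\subseteq\mathbb{R}^3$ with bicollared boundary. It is a $3$-cell by the generalized Schoenflies theorem, and it retracts to $C$. So $C$ is an AR.

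The frontier of $C\times D$ is $\Phi=(\partial C\times D)\cup(C\times\partial D)$. Using a collar of $\partial D$ in $D$, we cover $\Phi$ by the open set $\partial C\times\inte D$ and an open copy of $\inte C^+\times\partial D$. So $\Phi$ is a closed manifold. Let $D^+=D\cup(\partial D\times[0,1])$ be a larger cube. Then
\[
(C^+\times D^+)-\Int(C\times D)=(C\times\partial D\times[0,1])\cup(\partial C\times[0,1]\times D^+).
\]
Choose a homeomorphism $D\times[0,1]\to[0,1]\times D^+$ extending the evident identification of $(D\times0)\cup(\partial D\times[0,1])$ with $0\times D^+$. It identifies the displayed set with $\Phi\times[0,1]$.
\end{proof}

\section{Spherical alteration and the suspension of horned cubes}

In this section we prove the two technical lemmas. The first deforms a commutator complex into a graph. The second places a wild set around the commutator complex inside a thickening of that graph.

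\subsection{Altering the disks}

Let $\widehat\Lambda_i$ be the contractible complex obtained from $\Lambda_i$ by attaching a $2$-cell $\Delta_e$ along each $y_e$ with $o(e)=i$. Choose a map $\theta_i:D^2\to\widehat\Lambda_i$ whose boundary parametrizes $\gamma_i$. Form $\widehat Y$ from $\bigsqcup\widehat\Lambda_i$ by attaching, for each edge $e$, a copy of $D^2\times[0,1]$, using the characteristic map of $\Delta_e$ on $D^2\times0$ and $\theta_{t(e)}$ on $D^2\times1$. Identify $\partial D^2\times[0,1]$ with $\An_e$. Then $\widehat Y$ is obtained from $Y$ by adding the $2$-cells $\Delta_e$ and some $3$-cells. Since the $\widehat\Lambda_i$ are contractible, $q$ extends to a homotopy equivalence $\widehat Y\to\Gamma$.

The next proof adapts the spherical alteration argument of \cite[\S\S3--4]{GT} to singular disks.

\begin{lemma}[Alteration Lemma]\label{alter}
Let $f:Y\to O$ be a map of a commutator complex into a connected manifold, such that each $f(y_e)$ is null-homotopic. Then $f$ extends over $\widehat Y$. Hence $f\simeq g\circ q$ for some map $g:\Gamma\to O$.
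\end{lemma}

\begin{proof}
Each $f|\Lambda_i$ is trivial on fundamental groups; fix a lift to the universal cover $\widetilde O$. Choose a singular disk $\delta_i$ in $O$ bounded by $f(\gamma_i)$. The lifts of $f|\Lambda_i$ and $\delta_i$ with common boundary differ by a cycle, which determines an element of $H_2(\widetilde O)\cong\pi_2(\widetilde O)$. Alter $\delta_i$ by summing its lift with a sphere representing that element. After this alteration, the lifts of $\delta_i$ and $f|\Lambda_i$ are homologous rel boundary.

Using the altered disks, define $f$ on $\Delta_e$ to be $f(\An_e)\cup\delta_{t(e)}$. The lift of $f|\Lambda_i$ extends over $\widehat\Lambda_i$, in which $\theta_i$ and $\Lambda_i$ are homologous rel boundary. So the lifts of $f\theta_i$ and $\delta_i$ are homologous rel boundary, regardless of how the cells $\Delta_e$ have been mapped. By the Hurewicz theorem, $f\theta_i\simeq\delta_i$ rel boundary.

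The boundary of the $3$-cell belonging to $e$ is mapped by $f(\An_e)\cup\delta_{t(e)}$ on one hemisphere and by $f(\An_e)\cup f\theta_{t(e)}$ on the other. It is therefore null-homotopic, and $f$ extends.
\end{proof}

\subsection{Suspending the horned cubes}

Let $n\geq5$ and let $D$ be an $(n-3)$-cube. For the edges $e$ of $\Gamma$, choose PL embeddings $u_e,v_e:D^{n-4}\to\partial D$, all with disjoint images. Take a copy $Q_i$ of $Q$ for each vertex, and regard $C_i$ as a subset of $Q_i$. Let $V$ be the quotient of $\bigsqcup Q_i\times D$ by the identifications
\begin{equation}\label{glue}
Q_{o(e)}\times D\ \ni\ (\varphi_e(c),u_e(z))\ \sim\ (c,v_e(z))\ \in\ Q_{t(e)}\times D
\end{equation}
for $c\in Q$ and $z\in D^{n-4}$. We are gluing $n$-balls along disjoint $(n-1)$-balls in their boundaries, so $V$ is a PL handlebody with spine $\Gamma$. Composing $v_e$ with a reflection changes the orientation behavior of the corresponding gluing. Therefore \emph{every $n$-dimensional regular neighborhood of $\Gamma$ can be identified with such a $V$}, compatibly with the spines.

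Define subsets of $V$ by
\[
T=\text{image of }\bigsqcup C_i\times D,\quad
T_k=\text{image of }\bigsqcup C_i^k\times D,\quad
\Sigma=\text{image of }\bigsqcup E_i\times D.
\]
We call $T$ the \emph{suspension} of the horned cubes. By (\ref{similar}), the sets $\bigsqcup C_i\times D$ and $\bigsqcup E_i\times D$ are saturated under (\ref{glue}). Thus $T-\Sigma=\bigcup T_k$, and this set is dense in $T$.

Next we place $Y$ in $T_1$. Choose $b\in\partial D^{n-4}$, and choose $d_0\in\partial D$ outside the images of all $u_e$ and $v_e$. Join $d_0$ to $u_e(b)$ and to $v_e(b)$ by PL arcs $\xi_e$ and $\eta_e$ in $D$. These arcs are to meet one another only at $d_0$, and to meet the images of the $u_e$ and $v_e$ only at their terminal points. When $n\geq6$ we choose them in $\partial D$, which is a sphere of dimension at least two. Let $\An'_e\subseteq\HH_{o(e)}$ be the vertical annulus between $y_e$ and $y'_e=\varphi_e(\gamma)$. Identify $\Lambda_i$ with $\Lambda_i\times d_0$, and identify $\An_e$ with
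\[
(\An'_e\times d_0)\ \cup\ (\varphi_e(\gamma)\times\xi_e)\ \cup\ (\gamma\times\eta_e).
\]
The first two pieces lie in $Q_{o(e)}\times D$ and the third lies in $Q_{t(e)}\times D$. Each $\Lambda_i$ lies in the $i$th ball and each $\An_e$ crosses the gluing for $e$ once. So the inclusion $Y\hookrightarrow V$ is homotopic to $q:Y\to\Gamma\subseteq V$.

The sets $\Lambda_i$ and $\An_e'$, for $o(e)=i$, lie in the interior of $C_i^2$ relative to $Q_i$. This and the choice of the arcs give
\begin{equation}\label{position}
Y\subseteq\Int_VT_2,\qquad\text{and}\qquad Y\subseteq\partial V\ \text{ if }n\geq6.
\end{equation}

\begin{lemma}[Suspension Lemma]\label{susp}
Suppose $V$ is a PL submanifold of the interior of a PL $n$-manifold $O$, where $n\geq5$. Then:
\begin{enumerate}
\item $T_k$ is a compact PL $n$-manifold for $k\geq2$, and $T_{k+1}\searrow T_k\searrow Y$ for $k\geq1$.
\item $T$ is a compact ANR and $T\hookrightarrow V$ is a homotopy equivalence.
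\item Each point of $O-\Sigma$ has a neighborhood in which $T$ coincides with $T_k$ for all large $k$.
\item $\Sigma\subseteq\Fr T$. Near each point of $\Sigma$, the set $\Fr T$ is an $(n-1)$-manifold without boundary that is locally collared in $O-\Int T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{similar}), $T_k$ is obtained from $\bigsqcup C_i^k\times D$ by identifying
\[
\varphi_e(C_{t(e)}^{k-1})\times u_e(D^{n-4})\quad\text{with}\quad C_{t(e)}^{k-1}\times v_e(D^{n-4}).
\]
For $k\geq2$ these are disjoint compact PL $(n-1)$-manifolds in the boundary. So $T_k$ is a PL manifold.

For $k\geq1$, the set $T_{k+1}$ is the union of $T_k$ and the images of the blocks $\HH_\omega\times D$, where $\omega=e_1\cdots e_k$. In such a block consider
\[
\beta_\omega=(\alpha_\omega\times D)\cup(\HH_\omega\times u_{e_1}(D^{n-4})).
\]
The first piece maps into $T_k$. So does the second, because (\ref{glue}) identifies it with a face of the block belonging to the shorter path $e_2\cdots e_k$.

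Now let $(c,d)$ be a point of the block outside $\beta_\omega$. Its only possible second representative is $(\varphi_e(c),u_e(z))$, when $d=v_e(z)$ and $t(e)=o(e_1)$. But $\varphi_e(c)\in\HH_{e\omega}-\alpha_{e\omega}$, which misses $C^{k+1}_{o(e)}$. Hence the sets $(\HH_\omega\times D)-\beta_\omega$ embed in $V$, disjointly from each other and from $T_k$. Write $D$ as $u_{e_1}(D^{n-4})\times[0,1]$. The cylindrical collapses $\HH_\omega\times D\searrow\beta_\omega$ then give $T_{k+1}\searrow T_k$.

It remains to collapse $T_1$. The cube $D$ collapses to the union $\Xi$ of all the arcs $\xi_e,\eta_e$ and the images of all $u_e,v_e$. So $\HH_i\times D$ collapses to $\HH_i\times\Xi$, and further to
\[
(\HH_i\times d_0)\cup\bigcup_{o(e)=i}\varphi_e(\alpha)\times\bigl(\xi_e\cup u_e(D^{n-4})\bigr)\cup\bigcup_{t(e)=i}\alpha\times\bigl(\eta_e\cup v_e(D^{n-4})\bigr).
\]
These sets contain all points that are identified in forming $T_1$, so the collapses descend to $T_1$. For each edge there remains a copy of $\alpha\times(\xi_e\cup D^{n-4}\cup\eta_e)$, attached at its two ends. Collapse $D^{n-4}$ to $b$, and then collapse $\alpha\times(\xi_e\cup\eta_e)$ to the union of its ends and $\gamma\times(\xi_e\cup\eta_e)$. Finally collapse each $\HH_i$ vertically to $\Lambda_i\cup\bigcup_{o(e)=i}\An_e'$. What is left is $Y$.

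(2) The spaces $T$ and $V$ are assembled in the same pattern, from the compact ARs $C_i\times D$ and $Q_i\times D$ respectively, by identifying disjoint pairs of compact ARs. The assertion follows from the gluing theorems for ANRs and for homotopy equivalences.

(3) The set $T-T_k$ lies in the image of $\bigcup_{|\omega|=k}\varphi_\omega(Q)\times D$. These images form a decreasing sequence of compact sets with intersection $\Sigma$.

(4) We claim that each point of $\Sigma$ has an open neighborhood $\Omega\times\Theta$ in $V$ that meets $T$ in $(\Omega\cap C_i)\times\Theta$ for some $i$. Here $\Omega$ is open in $\inte Q$, $\Theta$ is an $(n-3)$-manifold, possibly with boundary, and the given point lies in $E_i\times\Theta$.

This is clear if the point has just one representative. Otherwise it has exactly two, as in (\ref{glue}), with $c\in E_{t(e)}$. Take $\Omega=\inte Q$, and form $\Theta$ by gluing small matching neighborhoods of $v_e(z)$ and $u_e(z)$ in $D$ by $u_ev_e^{-1}$. Map $\Omega\times\Theta$ into $V$, using the identity of $\Omega$ on the first half and $\varphi_e$ on the second. This is an open embedding, and the claim follows from (\ref{similar}).

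The boundary of $V$ meets $\Omega\times\Theta$ in $\Omega\times\partial\Theta$. After adding an exterior collar of $V$, we see that near the given point $(O,T)$ is homeomorphic to $(\mathbb{R}^n,C_i\times D)$ near a point of $E_i\times D$. Since $E_i\subseteq\Fr C_i$, Lemma \ref{cube} completes the proof.
\end{proof}

\section{The Crumpled Plus Construction}

Guilbault and Tinsley \cite{GT} show that a plus cobordism on $B$ can be embedded in any manifold of dimension at least six that has $B$ as a boundary component and in which the perfect group dies. We now show that, under the same hypothesis, the group can be killed by taking the closure of an open collar.

\begin{theorem}[Crumpled Plus Construction]\label{CPC}
Let $B$ be a closed boundary component of a connected $n$-manifold $R$, where $n\geq6$. Let $K\trianglelefteq\pi_1(B)$ be perfect and the normal closure of a finite set, and suppose that $K$ maps trivially to $\pi_1(R)$. Then $R$ contains a crumpled collar $Z$ on $B$ such that $\pi_1(B)\to\pi_1(Z)$ is surjective with kernel $K$.
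\end{theorem}

\begin{proof}
\textbf{Step I. [Finding a PL region in which to work]}
Choose a collar $B\times[0,3)$ in $R$ and put $S=B\times[0,1]$. The manifold $B$ has a handle decomposition (\cite[Essay III]{KS}, and \cite{Qu} in dimension five). Let $B'$ be the union of its handles of index at most two. Then $B'$ is connected and $\pi_1(B')=\pi_1(B)$.

Represent finitely many normal generators of $K$ by disjoint locally flat circles in $\inte B'\times2$. By topological general position, they bound disjoint locally flat disks in $R-(B\times[0,2))$. Thicken those disks to $2$-handles. Let $O$ be the interior, relative to $\overline{R-S}$, of the union of $B'\times[1,2]$ and these handles. Then $\partial O=\inte B'\times1$, and $\pi_1(\partial O)\to\pi_1(O)$ is surjective with kernel $K$.

Both $H^4(\partial O;\mathbb{Z}/2)$ and $H^4(O,\partial O;\mathbb{Z}/2)$ vanish. These groups contain the obstructions to PL structures on $\partial O$ and on $O$ rel boundary \cite[Essay IV]{KS}. We may therefore fix a PL structure on $O$.

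\medskip\noindent\textbf{Step II. [Placing the suspension]}
By Lemma \ref{complex} there is a map $f:Y\to\partial O$ of a commutator complex such that the $f(y_e)$ normally generate $K$. By Lemma \ref{alter}, $f$ is homotopic in $O$ to $g\circ q$ for some $g:\Gamma\to O$. Take $g$ to be a PL embedding into $\inte O$, and identify a regular neighborhood of $g(\Gamma)$ with $V$. This places $T$, the $T_k$, and a copy of $Y\subseteq\partial V$ inside $O$. It also provides a homotopy
\[
F:Y\times[0,1]\to O
\]
from $f$ to the inclusion of that copy.

Let $O'=O-\inte V$. By general position $F$ misses $g(\Gamma)$, so it can be pushed into $O'$ rel $Y\times\{0,1\}$. General position also shows that $\pi_1(O')\cong\pi_1(O)$. Hence $\pi_1(\partial O)\to\pi_1(O')$ is surjective.

\medskip\noindent\textbf{Step III. [Joining the suspension to the boundary]}
We construct a compact polyhedron $L\subseteq O'$ containing the image of $F$, after an adjustment of $F$, such that
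\begin{equation}\label{trace}
L\cap\partial V=Y\qquad\text{and}\qquad L\searrow J,\ \text{ where }J=L\cap\partial O.
\end{equation}
Since $\dim\partial O\geq5$, we may assume that $f$ is a PL embedding. Arrange that $F$ is PL, that it sends $Y\times(0,1)$ into $\inte O'$, and that it is in general position. If $n\geq7$, then $F$ is an embedding, and we let $L$ be its image.

If $n=6$, then $F$ has finitely many double points, and we use the shadow argument from engulfing theory. The preimages of the double points lie in interiors of $3$-simplices. After precomposing $F$ with a small PL homeomorphism, we may assume that they have distinct $Y$-coordinates. A double point $F(y,s)=F(y',s')$ determines an arc
\[
\lambda=F(y\times[0,s])\cup F(y'\times[0,s'])
\]
with both ends in $\partial O$, and these arcs are pairwise disjoint. The vertical collapse of $Y\times[0,1]$ shows that the image of $F$ collapses to the union of $f(Y)$ and the arcs $\lambda$.

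By the surjectivity noted in Step II, each $\lambda$ cobounds a singular disk $\delta$ in $O'$ with an arc $\mu\subseteq\partial O$. Since $2+3<6$ and $1+2<5$, general position makes these disks embedded and pairwise disjoint, with $\delta\cap\operatorname{im}F=\lambda$ and $\delta\cap\partial O'=\mu$. Let $L$ be the union of $\operatorname{im}F$ and these disks. Perform the vertical collapse, and then collapse each $\delta$ from $\lambda$ to $\mu$. This proves (\ref{trace}).

\medskip\noindent\textbf{Step IV. [Recognizing the crumpled collar]}
Let $N$ be a regular neighborhood of $L$ in $O'$ meeting the boundary regularly. Put $N_0=N\cap\partial O$ and $N_1=N\cap\partial V$. These are regular neighborhoods of $J$ and $Y$. By (\ref{position}) we can take $N$ so small that $N_1\subseteq\Int_VT_2$. Define
\[
Z=S\cup N\cup T.
\]

For $k\geq2$, the set $P_k=N\cup T_k$ is a PL manifold, since its two parts meet in the $(n-1)$-manifold $N_1$, which lies in both boundaries. We have $N\searrow L\cup N_0\cup N_1\searrow L\cup N_1$. So Lemma \ref{susp}(1) and (\ref{trace}) give
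\[
P_k\ \searrow\ L\cup T_k\ \searrow\ L\ \searrow\ J.
\]
By (C3), $(P_k,N_0)\approx(N_0\times[0,1],N_0\times0)$. Hence $S\cup P_k$ is a closed collar on $B$ with locally flat frontier, and $U_k=\Int(S\cup P_k)$ is an open collar. By Lemma \ref{union}, $U=\bigcup U_k$ is an open collar. Its closure is $Z$.

Consider the compact set $X=Z-U$. Near a point outside $\Sigma$, the set $Z$ coincides with $S\cup P_k$ for all large $k$, by Lemma \ref{susp}(3). So there $U$ coincides with $\Int Z$, and $X$ is a locally flat hypersurface. Near a point of $\Sigma$, the set $Z$ coincides with $T$, because $S\cup N$ misses $\Sigma$. Lemma \ref{susp}(4) now shows that $U=\Int Z$ everywhere, that $X$ is a closed $(n-1)$-manifold, and that $X$ is locally collared in $R-U$. By (C1), $Z$ is a crumpled collar.

\medskip\noindent\textbf{Step V. [Computing the fundamental group]}
The space $Z$ is the union of the compact ANRs $S\cup N$ and $T$, which meet in $N_1\simeq Y$. The first deformation retracts to $B$, and the homotopy $F$ identifies the inclusion of $Y$ into it with $f$. By Lemma \ref{susp}(2), the inclusion $Y\hookrightarrow T$ is equivalent to $q$, and hence to $Y\hookrightarrow\widehat Y$. Therefore $Z$ is homotopy equivalent, rel $B$, to $B\cup_f\widehat Y$. That space is obtained from $B$ by attaching $2$-cells along the $f(y_e)$ and then attaching $3$-cells. Its fundamental group is $\pi_1(B)/K$.
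\end{proof}

\begin{remark}
Each $\gamma_i$ bounds a disk in $T$, since $C_i$ is contractible. Those disks are available only in the limit: the identifications (\ref{glue}) let each stage of the gropes slide onto the preceding stage, so no finite stage changes the homotopy type. The gropes are infinite, but their pattern is described by the finite graph $\Gamma$. This is why finite \emph{normal} generation of $K$ is enough.
\end{remark}

\section{Laminations of cobordisms}

We first prove Theorem \ref{main}, and then turn to dimensions five and four.

\subsection{The Lamination Theorem}

\begin{proof}[Proof of existence in Theorem \ref{main}]
Assume (\ref{hom}). The preimage of $B$ in the universal cover of $W$ is then connected and has trivial first homology. So $\pi_1(B)\to\pi$ is surjective with perfect kernel $K$. Since both groups are finitely presented, $K$ is the normal closure of a finite set.

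Theorem \ref{CPC} provides a crumpled collar $Z=U\cup X$ on $B$ with kernel $K$. The inclusion $Z\hookrightarrow W$ induces an isomorphism of fundamental groups. By Lemma \ref{retract} and (\ref{hom}), $H_*(W,Z;\mathbb{Z}\pi)=0$. So this inclusion is a homotopy equivalence. By Lemma \ref{retract} again, $W'=W-U$ is a cobordism between $X$ and $A$, and both $X\hookrightarrow W'$ and $W'\hookrightarrow W$ are homotopy equivalences.

A one-sided $h$-cobordism satisfies (\ref{hom}) by duality. In that case $A\hookrightarrow W'$ is also a homotopy equivalence, and (C2) gives $W'-X\approx A\times[0,1)$. Hence $W-X\approx\partial W\times[0,1)$. The levels of this product, together with $X$, are the leaves of a lamination.

In general, apply the first two paragraphs to $W'$ and its boundary component $A$. We obtain a crumpled collar $U'\cup X'$ on $A$ such that $W''=W'-U'$ is an $h$-cobordism between $X$ and $X'$. By (C2), $W$ is partitioned into the sets
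\[
U\approx B\times[0,1),\qquad W''-X'\approx X\times[0,1),\qquad X',\qquad U'\approx A\times[0,1).
\]
Define $p$ on them by $s/3$, $(1+s)/3$, $2/3$ and $1-s/3$ respectively, where $s$ is the collar coordinate. If a sequence in one of the three products converges to a point outside that product, then $s\to1$ along the sequence. It follows that $p$ is continuous. Every leaf other than $X$ and $X'$ is locally flat.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $p$ be a lamination, and put $W_t=p^{-1}([0,t])$ and $W_{<t}=p^{-1}([0,t))$. We use sheaf cohomology with coefficients in an arbitrary local system on $W$. We first show that restriction gives isomorphisms
\begin{equation}\label{side}
H^*(W_t,B)\cong H^*(W_{<t},B)\qquad(0<t\leq1).
\end{equation}
For $t=1$ this follows from a collar on $A$. Otherwise let $M=p^{-1}(t)$ and $x\in M$. By Alexander duality, $x$ has arbitrarily small open neighborhoods $\Omega$ such that $\Omega-M$ has exactly two components, each with $\Omega\cap M$ in its frontier. Duality also gives $\varinjlim_\Omega H^j(\Omega-M)=0$ for $j>0$. Since $M$ is connected and separates the connected manifold $W$, exactly one of the two components lies in $W_{<t}$. Thus the sets $\Omega\cap W_{<t}$ have, in the limit, the cohomology of a point. The Leray spectral sequence of $W_{<t}\hookrightarrow W_t$ gives (\ref{side}).

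We now show by induction on $j$ that $H^j(W_s,B)=0$ for all $s$; this is trivial for $j<0$. Let $a\in H^j(W_s,B)$, and let $t$ be the supremum of those $t'\leq s$ for which $a$ vanishes on $(W_{t'},B)$. We claim that $a$ vanishes on $(W_t,B)$. This is clear if $t=0$. If $t>0$, the $\varprojlim^1$ term in the Milnor sequence for $W_{<t}$ is zero by induction. So $a$ vanishes on $(W_{<t},B)$, and (\ref{side}) proves the claim. If $t<s$, continuity of cohomology would make $a$ vanish on $(W_{t'},B)$ for some $t'>t$. Hence $t=s$ and $a=0$.

In particular, $H^*(W,B)=0$ for every local system. Poincar\'e duality gives $H_*(W,A;\mathbb{Z}\pi)=0$. The other half of (\ref{hom}) follows on replacing $p$ by $1-p$.
\end{proof}

\subsection{Dimensions five and four}

When $n=5$, the general position arguments for Theorem \ref{CPC} fail, but the Suspension Lemma still holds. This is enough to realize every possible change of fundamental group. For earlier $5$-dimensional examples, obtained from acyclic maps, see \cite{DT4}.

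\begin{theorem}\label{five}
Let $G$ be a finitely presented group, and let $K\trianglelefteq G$ be perfect and the normal closure of a finite set. There is a laminated $5$-dimensional one-sided $h$-cobordism $(W,A,B)$ in which $\pi_1(B)\to\pi_1(W)$ is the quotient map $G\to G/K$. In particular, there is one with $\pi_1(B)\cong A_5$ and $\pi_1(A)=1$.
\end{theorem}

\begin{proof}
Take $f:Y\to K(G,1)$ from Lemma \ref{complex}. Attach finitely many $1$-cells and $2$-cells to $Y$ to obtain a connected complex $Y'$ over which $f$ extends to a $\pi_1$-isomorphism. Construct $V$ and $T$ with $n=5$ and with $V$ orientable.

Every loop in $Y$ can be deformed in $T_2$ into $\partial V\cap\Int_VT_2$. Indeed, this set contains the surfaces $\Lambda_i\times d_0$, the annuli $\An_e'\times d_0$, and the arcs $c\times\eta_e$ for $c\in\gamma$. So only an arc $\varphi_e(c)\times\xi_e$ needs to be moved. Choose a path $\sigma$ in $\Lambda_{o(e)}\cup\An'_e$ from $\varphi_e(c)$ to $c$. Within $\HH_{o(e)}\times D$, deform the arc rel endpoints to the path that follows $\sigma\times d_0$, then $c\times\xi_e$, and then the reverse of $\sigma\times u_e(b)$. This path lies in $\partial V\cap\Int_VT_2$.

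We can therefore realize the cells of $Y'-Y$ by $1$- and $2$-handles that meet $V$ only in $\partial V\cap\Int_VT_2$. Attach the $1$-handles orientably, so that the attaching circles of the $2$-handles have product neighborhoods. Let $V'$, $T'$ and $T_k'$ (for $k\geq2$) be the unions of $V$, $T$ and $T_k$ with these handles.

Remove an open boundary collar from $T_2'$, call the result $P$, and put $B=\partial P$. The $5$-manifold $P$ has a handle decomposition with indices at most two. So $B$ is connected and $\pi_1(B)\cong\pi_1(P)\cong G$. Since $T'_k\searrow T_2'\searrow P$ and $P\subseteq\inte T'_k$, each $T_k'-\inte P$ is a closed collar on $B$.

Let $R$ be obtained from $V'$ by adding an exterior collar and deleting $\inte P$. As in Step IV above, Lemmas \ref{union} and \ref{susp} show that $Z=T'-\inte P$ is a crumpled collar on $B$ in $R$. As in Step V,
\[
\pi_1(Z)\cong\pi_1(T')\cong\pi_1(Y'\cup_Y\widehat Y)\cong G/K.
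\]
Let $W$ be the union of $Z$ and a closed collar on its frontier. It is a one-sided $h$-cobordism by Lemma \ref{retract}, and it is laminated by the levels of the two collars.
\end{proof}

When $n=4$ there is no room for all the gluings (\ref{glue}). One can still suspend a wild sphere that is invariant under a single contraction, such as a sphere of Fox--Artin type \cite{FA}.

\begin{theorem}\label{four}
There is a laminated $4$-dimensional cobordism $(W,A,B)$ with $A\approx S^1\times S^2$ and $\pi_1(B)$ nonabelian.
\end{theorem}

\begin{proof}
Mazur \cite{Ma} found a knot in $S^1\times S^2$, homotopic to $S^1\times\mathrm{pt}$, on which a surgery yields a homology sphere that is not simply connected. Let $M$ be its exterior. Then $\pi_1(M)$ maps onto a nontrivial perfect group, so it is nonabelian.

Regard $S^1\times S^2$ as the quotient of $\mathbb{R}^3-\{0\}$ by $\psi(x)=x/2$. The tubular neighborhood of the knot lifts to a single tube $D^2\times\mathbb{R}$, whose ends converge to $0$ and $\infty$. Its closure $\Delta$ in $S^3$ is therefore a $\psi$-invariant $3$-cell. Let $R$ be the closed $4$-manifold obtained by dividing $S^3\times\mathbb{R}$ by $(x,s)\mapsto(\psi(x),s+1)$. The image $X$ of $\partial\Delta\times\mathbb{R}$ is a $2$-sphere bundle over the circle, and so is a closed connected $3$-manifold.

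The two components of $R-X$ are principal $\mathbb{R}$-bundles, one over $\inte M$ and the other over the open tubular neighborhood of the knot. These bundles are trivial. So the components are homeomorphic to the interiors of $M\times[0,1]$ and $S^1\times D^3$. In each component choose a compact core whose complement is an open product, and let $W$ be the complement in $R$ of the interiors of the two cores. Then $W-X\approx\partial W\times[0,1)$, so $W$ is laminated. Its boundary components are $S^1\times S^2$ and the double of $M$. The double retracts onto $M$, so its fundamental group is nonabelian.
\end{proof}

\section{A plus construction without an acyclic map}

We close by showing that Theorem \ref{main} covers cobordisms to which the mapping cylinder method of \cite{DT1} cannot apply. Here a surjection of closed manifolds is \emph{acyclic} if each point inverse has the integral \v{C}ech cohomology of a point. Each point inverse is then connected, and each of its neighborhoods contains a smaller one whose inclusion is zero on $H_1$. This is a condition on actual point inverses, as opposed to homotopy fibers.

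\begin{theorem}\label{noacyclic}
For every $n\geq6$ there is a laminated $n$-dimensional one-sided $h$-cobordism $(W,A,B)$ for which $B\hookrightarrow W\simeq A$ is not homotopic to an acyclic map.
\end{theorem}

\begin{proof}
Let $K$ be McLain's group \cite{Mc} of finitary upper unitriangular matrices over $\mathbb{Z}/2$, indexed by the dyadic rationals in $(0,1)$. Its finitely generated subgroups are finite $2$-groups. It is generated by the elementary matrices $x_{ab}$, $a<b$, subject to
\[
x_{ab}^2=1,\qquad [x_{ab},x_{bc}]=x_{ac},\qquad [x_{ab},x_{cd}]=1\quad(b\neq c,\ a\neq d).
\]
These relations suffice, since on each finite set of indices they reduce every word to the usual normal form. The index set is densely ordered, so $K$ is perfect.

Thompson's group $\mathsf F$ acts on $K$ through the indices. It is finitely presented, it is transitive on increasing tuples of any given length, and the stabilizer of a pair is isomorphic to $\mathsf F^3$; see \cite{CFP}. It follows, as for permutational wreath products \cite{Cor}, that $G=K\rtimes\mathsf F$ is finitely presented. Explicitly, add to a presentation of $\mathsf F$ one generator $x_{ab}$. Add relations making it commute with a finite generating set of the stabilizer of $(a,b)$, and add one representative of each of the finitely many $\mathsf F$-orbits of the relations above. The subgroup $K$ is the normal closure of $x_{ab}$.

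Choose a closed PL $(n-1)$-manifold $B$ with fundamental group $G$. The manifold plus construction \cite[Theorem 4.1]{GT} gives a one-sided $h$-cobordism $(W,A,B)$ with kernel $K$. It is laminated by Theorem \ref{main}. Suppose $g:B\to A$ is an acyclic map with $\ker g_\#=K$.

Fix $a\in A$, and choose connected open neighborhoods $U_0\supseteq U_1\supseteq\cdots$ of $g^{-1}(a)$ such that $g(U_0)$ lies in a ball, $\overline{U}_1\subseteq U_0$, and each $H_1(U_{j+1})\to H_1(U_j)$ is zero. Let $G_j$ be the image of $\pi_1(U_j)$ in $G$. Then $G_0\leq K$ and $G_{j+1}\leq[G_j,G_j]$. Since $\overline U_1$ is compact, $G_1$ lies in a finitely generated subgroup of $G_0$, and is therefore solvable. So $G_j=1$ for large $j$.

Thus $A$ is covered by open sets $\Omega$ such that the universal covering of $B$ is trivial over $g^{-1}(\Omega)$. The transition functions of these trivializations are constant on the point inverses of $g$, which are connected. They therefore descend to $A$, and the universal covering of $B$ is the pullback of a covering of $A$. This forces $g_\#$ to be injective, whereas $K\neq1$.
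\end{proof}

\end{document}
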